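\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\br}{\bm{r}}
\newcommand{\W}{\mathsf{W}}

\begin{document}

\title{An optimal robust Kruskal-Katona theorem\\ for convex sets, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De and Servedio proved a Kruskal-Katona theorem for convex sets: shrinking an origin-centered sphere by a factor $1-\kappa$ increases the fraction of it that lies in a symmetric convex set by $\Omega(\kappa)$, provided this fraction is bounded away from $0$ and $1$. We show that the increment is $\Omega(\kappa\log(1/\delta))$, for $\kappa\le 1/\log(1/\delta)$, unless the set has correlation more than $\delta$ with a linear or quadratic function of a single direction. This holds for all convex sets that contain the origin, and it is optimal. The best previous gain was $\sqrt{\log(1/\delta)}$, for symmetric sets.

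As a consequence, every convex set in $\R^n$ can be weakly learned under the Gaussian distribution, from random examples and in $\poly(n)$ time, with advantage $\Omega(\log n/\sqrt n)$. This matches the known lower bound. We also show that the least possible Hermite weight of a convex set at levels $0$, $1$ and $2$ is $\Theta(\log^2 n/n)$, and we prove the Kahn-Kalai-Linial inequality for convex influences conjectured by De, Nadimpalli and Servedio, for all sets whose Gaussian volume is bounded below by a constant.
\end{abstract}

\section{Introduction}

Convex sets in Gaussian space behave in many ways like monotone Boolean functions on the hypercube. Both classes can be learned to constant accuracy in time $n^{O(\sqrt n)}$ \cite{BT96,KOS08}, and the positive correlation of monotone functions has a counterpart in Royen's theorem for symmetric convex sets \cite{Roy14}. De and Servedio \cite{DS19} extended the analogy to the Kruskal-Katona theorem, and De, Nadimpalli and Servedio \cite{DNS22} extended it to influences. In three related respects, however, the convex theory has remained weaker than the Boolean one.

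\begin{enumerate}
\item O'Donnell and Wimmer \cite{OW09} proved that the Kruskal-Katona density increment improves by a logarithmic factor for monotone functions that correlate with no single coordinate. The convex version in \cite{DNS22} gains only the square root of a logarithm, and it requires symmetry.

\item The best advantage with which monotone functions can be weakly learned in polynomial time is $\Theta(\log n/\sqrt n)$ \cite{BBL98,OW09}. For convex sets, \cite{DS19} achieved $\Omega(1/n)$. The later paper \cite{DS21} achieved $\Omega(1/\sqrt n)$ and showed that $O(\log n/\sqrt n)$ cannot be beaten.

\item By the theorem of Kahn, Kalai and Linial (KKL) \cite{KKL88}, a balanced Boolean function with all influences at most $\delta$ has total influence $\Omega(\log(1/\delta))$. For convex influences, \cite{DNS22} proved $\Omega(\sqrt{\log(1/\delta)})$ and conjectured the full logarithm. A corresponding gap remained in the bounds on low-degree Hermite weight.
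\end{enumerate}

\paragraph{Main contributions of this work.} We obtain the full logarithm in all three settings, with no symmetry assumption. The central result is an optimal Gaussian analogue of the O'Donnell-Wimmer theorem. De and Servedio \cite[Section~1.5]{DS19} asked for such an analogue as a route to a better weak learner for symmetric sets.

\subsection{Background: density increments for convex sets}

Write $\gamma$ for the standard Gaussian measure on $\R^n$ and $B(s)$ for the closed origin-centered ball of radius $s$. We identify a set with its $0/1$ indicator function. The \emph{shell density} $\alpha_K(r)$ of a set $K$ is the fraction of the origin-centered sphere of radius $r$ that lies in $K$. If $K$ is convex and contains the origin, then $\alpha_K$ is non-increasing.

Suppose that $0.1\le\alpha_K(r)\le0.9$ and $\kappa\le 1/10$. The main theorems of \cite{DS19} state that
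\begin{equation}\label{eq:DS}
\alpha_K((1-\kappa)r)-\alpha_K(r)=
\begin{cases}
\Omega(\kappa)&\text{if $K$ is convex and symmetric,}\\
\Omega(\kappa s/r)&\text{if $K$ is convex and contains $B(s)$.}
\end{cases}
\end{equation}
In \cite{DS21} a density increment for general convex sets was derived from isoperimetry, and this gave the improved learner mentioned above. The first bound in \eqref{eq:DS} is tight for a slab $\{x:|x_1|\le a\}$, which is the analogue of a dictator function. As on the hypercube, one hopes for more when $K$ has no distinguished direction.

\subsection{Our main structural result: an optimal robust density increment}

The following definition expresses the absence of a distinguished direction.

\begin{definition}
For measurable $K\subseteq\R^n$ and $\bx\sim\gamma$, let
\[
b_K:=\E[K(\bx)\,\bx]\qquad\text{and}\qquad M_K:=\E[K(\bx)(I-\bx\bx^{\top})].
\]
We say that $K$ is \emph{$\delta$-regular} if $|b_K|\le\delta$ and $\|M_K\|_{\op}\le\delta$. Equivalently, for every unit vector $u$,
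\[
|\E[K(\bx)(u\cdot\bx)]|\le\delta\qquad\text{and}\qquad|\E[K(\bx)(1-(u\cdot\bx)^2)]|\le\delta .
\]
\end{definition}

Every set is $1$-regular. If $K$ is symmetric and convex then $b_K=0$, and $u^\top M_Ku/\sqrt2$ is the \emph{convex influence} of the direction $u$ defined in \cite{DNS22}. In that case regularity just says that all influences are small. Since $\gamma$ is concentrated near radius $\sqrt n$, we rescale $K$ by $\sqrt n/r$ when we study the sphere of radius $r$.

\begin{theorem}[Robust Kruskal-Katona for convex sets, simplified statement]\label{thm:simple}
There is a constant $\delta_0>0$ for which the following holds. Let $K\subseteq\R^n$ be a closed convex set containing the origin, and let $0.1\le\alpha_K(r)\le0.9$. Suppose that $(\sqrt n/r)K$ is $\delta$-regular, where $1/n\le\delta\le\delta_0$. Then for all $0<\kappa\le1/\log(1/\delta)$,
\[
\alpha_K((1-\kappa)r)\ \ge\ \alpha_K(r)+\Omega\big(\kappa\log(1/\delta)\big).
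\]
\end{theorem}

The full statement, Theorem~\ref{thm:main}, covers all $\delta\in[1/n,1]$, and its case $\delta=1$ contains \eqref{eq:DS}. Section~\ref{sec:tight} shows that the factor $\log(1/\delta)$ is optimal. Regularity holds automatically for sets with enough symmetry, so we obtain a sharp threshold theorem in the style of Friedgut and Kalai \cite{FK96}.

\begin{corollary}\label{cor:threshold}
Fix $\beta\in(0,1/2]$ and let $n$ be sufficiently large. Let $K\subseteq\R^n$ be a closed convex set that contains the origin and is invariant under a group of orthogonal maps acting irreducibly on $\R^n$. If $r<r'$ and both $\alpha_K(r)$ and $\alpha_K(r')$ lie in $[\beta,1-\beta]$, then $r'/r\le1+O_\beta(1/\log n)$.
\end{corollary}

\subsection{The ideas underlying Theorem~\ref{thm:simple}}

Put $L=\log(1/\delta)$. Call the distance from the origin to a supporting hyperplane of $K$ its \emph{height}. The rate $J$ at which the density of $K$ changes under dilation is, roughly, the surface area of $K$ times the average height. The argument of \cite{DNS22} bounds these two factors separately: regularity makes all heights $\Omega(\sqrt L)$, and isoperimetry makes the surface area $\Omega(1)$. Neither bound can be improved, as the cube and the ball respectively show. We therefore have to play the two factors against each other.

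We encode the trace of $K$ on the sphere by a function $F$ that is constant along rays. Then we expand $\Cov(F,K)$ as a sum of terms $\E[V_k\cdot W_k]$, one for each dyadic range $[k,2k)$ of Hermite degrees. Here $V_k$ is a smoothed gradient of $F$, and $W_k$ is a polynomial vector field built from $K$. Three observations bound these terms.

First, Caffarelli's contraction theorem and regularity imply that $u\cdot W_k$ is tiny for each \emph{fixed} direction $u$. Second, $V_k$ mostly points in directions of low height if $J$ is small. By Sudakov's inequality, the directions of height at most $R$ have a net of size $e^{O(R^2)}$. Third, hypercontractivity allows a union bound over a net of size $\exp(\Omega(Le^{L/8k}))$. So at degree $k$ we can discard all heights up to about $\sqrt L\,e^{L/16k}$. What remains is controlled by $J$, and the bound is worst at $k\approx L$. The outcome is $\Cov(F,K)\lesssim\sqrt{J/L}$, up to small errors.

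It remains to see that $\Cov(F,K)$ is a positive constant. This needs an argument when $\kappa\ll1/\sqrt n$, because then $J$ only describes a shell much thinner than the one on which $\gamma$ lives. We bridge the two scales with a Cheeger inequality inside the convex set cut out by the low hyperplanes.

Several of these ingredients have been used nearby. Hypercontractivity is the engine of \cite{KKL88}, and it was applied to the concentration of norms in \cite{Tik18,PV18}. Nets of the polar body are used to sparsify convex sets in \cite{DNOS26,Nad26}, and the latter paper obtains them from Sudakov's inequality. Relating surface area to height goes back to Nazarov \cite{Naz03}. Our Lemma~\ref{lem:stein} is in the spirit of the stability results \cite{DF17,CF20} for strongly log-concave measures. The main new step is the degree-by-degree trade-off in Lemma~\ref{lem:decor}.

\subsection{Applications and consequences}

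\subsubsection{Weak learning under the Gaussian distribution}

A hypothesis $h:\R^n\to\{0,1\}$ has \emph{advantage} $a$ for $K$ if $\Pr_{\bx\sim\gamma}[h(\bx)=K(\bx)]\ge1/2+a$.

\begin{theorem}[Optimal weak learning of convex sets]\label{thm:learn}
There is a $\poly(n)$-time algorithm that, given independent examples $(\bx,K(\bx))$ with $\bx\sim\gamma$ for an unknown convex set $K\subseteq\R^n$, outputs with probability at least $9/10$ a hypothesis with advantage $\Omega(\log n/\sqrt n)$. The hypothesis is a constant, a halfspace, or the ball $B(\sqrt n)$.
\end{theorem}

By \cite{DS21}, no algorithm making $\poly(n)$ membership queries can guarantee advantage $\omega(\log n/\sqrt n)$. The optimal advantage is thus $\Theta(\log n/\sqrt n)$, exactly as for monotone functions.

\subsubsection{Total influence, Hermite weight and noise stability}

Following \cite{DNS22}, the \emph{total influence} of $K$ is $\mathbf I[K]:=\tr M_K/\sqrt2$.

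\begin{theorem}[KKL for convex sets]\label{thm:kkl}
There are absolute constants $c,C>0$ such that every convex set $K$ that is $\delta$-regular, with $0<\delta\le(\gamma(K)/2)^{C}$, satisfies
\[
\mathbf I[K]\ \ge\ c\cdot\Var[K]\cdot\log(1/\delta).
\]
\end{theorem}

For symmetric $K$ and $\delta\le\Var[K]/10$, the bound $\Omega(\Var[K]\sqrt{\log(\Var[K]/\delta)})$ was proved in \cite{DNS22}, and $\Omega(\Var[K]\log(1/\delta))$ was conjectured there. Theorem~\ref{thm:kkl} establishes the conjecture whenever $\gamma(K)$ is at least a constant, since for constant $\delta$ it already follows from \cite{DNS22}. For sets of vanishing volume we establish it only when $\delta$ is polynomially small in the volume.

Let $\W^{\le2}[f]$ be the Hermite weight of $f$ at levels $0,1,2$, and let $\mathsf{Stab}_t(f)=\E[f\cdot P_tf]$ be its noise stability (see Section~\ref{sec:background}).

\begin{theorem}\label{thm:weight}
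Let $K\subseteq\R^n$ be convex and let $f=2K-1$. Then $\W^{\le2}[f]=\Omega(\log^2n/n)$. Consequently $\mathsf{Stab}_t(f)=\Omega(e^{-2t}\log^2n/n)$ for all $t\ge0$.
\end{theorem}

The weight bounds in \cite{DS19} are $\Omega(1/n^2)$ in general and $\Omega(1/n)$ for symmetric sets, and \cite{DNS22} implies $\Omega(\log n/n)$ for symmetric sets. Ours is tight, because the cube of volume $1/2$ has weight $O(\log^2n/n)$ \cite{DS19}.

\subsection{Directions for future work}

We have not optimized how the constants in Theorem~\ref{thm:main} depend on the density $\alpha_K(r)$, and it would be interesting to find the right dependence. A related problem is to extend Theorem~\ref{thm:kkl} to all $\delta\le\Var[K]/10$ for sets of very small volume. Our results also leave open the analogue of Friedgut's junta theorem conjectured in \cite{DNS22}.

\section{Background results on the Gaussian distribution}\label{sec:background}

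Throughout, $n\ge3$ and logarithms are natural. Expectations and the norms $\|\cdot\|_q$ are taken with respect to $\bx\sim\gamma$ unless stated otherwise, and $|\cdot|$ is the Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Recall that $|\bx|$ is independent of $\bx/|\bx|$, and that
\begin{equation}\label{eq:chi}
\Pr[|\bx|\le\sqrt n]\ge\tfrac12,\qquad\Var[|\bx|^2]=2n,\qquad\E[n/|\bx|^2]=\tfrac n{n-2}\le3 .
\end{equation}

\paragraph{Hermite analysis.} See \cite[Chapter~11]{OD14} for details. Every $g\in L^2(\gamma)$ is an orthogonal sum $\sum_{d\ge0}g^{=d}$ of its Hermite levels, and $\W^{\le2}[g]=\sum_{d\le2}\|g^{=d}\|_2^2$. For smooth $g_1,g_2$ with square-integrable gradients, $\E[\nabla g_1\cdot\nabla g_2]=\sum_dd\,\E[g_1^{=d}g_2^{=d}]$. For a unit vector $u$, the derivative $\partial_u$ lowers the level by one. Its adjoint $\partial_u^*p=(u\cdot x)p-\partial_up$ raises the level by one.

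The Ornstein-Uhlenbeck operator $P_tg(x)=\E_{\by\sim\gamma}[g(e^{-t}x+\sqrt{1-e^{-2t}}\by)]$ multiplies level $d$ by $e^{-dt}$. If $0\le F\le1$, then $|\nabla P_tF|\le(e^{2t}-1)^{-1/2}\le t^{-1/2}$ everywhere. If $F$ lies in the Sobolev space $W^{1,1}(\gamma)$, then $\nabla P_tF=e^{-t}P_t\nabla F$.

\begin{fact}[Hypercontractivity, see \cite{OD14}]\label{fact:hyper}
If $p$ is a polynomial of degree at most $2k$ and $q\ge2$, then $\|p\|_q\le(q-1)^k\|p\|_2$.
\end{fact}

\begin{fact}[See \cite{LT91}]\label{fact:gauss}
\begin{enumerate}
\item[(i)] (Concentration.) If $g$ is $1$-Lipschitz and $\Pr[g\le R]\ge\mu$, then $\E g\le R+\sqrt{2\log(1/\mu)}$.
\item[(ii)] (Sudakov.) If the points of a finite set $\mathcal N\subset\R^n$ are at pairwise distance at least $\eta$, then $\E\max_{u\in\mathcal N}u\cdot\bx\ge c\eta\sqrt{\log|\mathcal N|}$.
\item[(iii)] (Isoperimetry.) For closed $A$ and $s\ge0$, $\gamma(A+B(s))\ge\Phi(\Phi^{-1}(\gamma(A))+s)$.
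\end{enumerate}
\end{fact}

\begin{theorem}[Caffarelli \cite{Caf00}]\label{thm:caf}
Let $K$ be closed and convex with $\gamma(K)>0$. There is a $1$-Lipschitz map $T:\R^n\to\R^n$, which is the gradient of a convex function, such that $T(\bx)$ is distributed as $\gamma$ conditioned on $K$. In particular, its derivative $DT$ is symmetric and satisfies $0\preceq DT\preceq I$ almost everywhere.
\end{theorem}

Pisier's inequality \cite{Pis86} states that $\E|G-\E G|\le\sqrt{\pi/2}\,\E|\nabla G|$ for Lipschitz $G$. Applying it to $G=F\circ T$ gives the following well-known Cheeger inequality, first for smooth compactly supported $F$ and then in general by density.

\begin{corollary}\label{cor:cheeger}
Let $K$ be closed and convex with $\gamma(K)>0$, let $F\in W^{1,1}(\gamma)$, and let $m=\E[F\mid\bx\in K]$. Then $\E[K\cdot|F-m|]\le\sqrt{\pi/2}\ \E[K\cdot|\nabla F|]$.
\end{corollary}

\paragraph{Convex sets.} The support function of $K$ is $h_K(v)=\sup_{x\in K}v\cdot x$. Suppose that $K$ is closed and convex and contains $B(\rho)$ for some $\rho>0$. Then the polar body $K^\circ=\{w:h_K(w)\le1\}$ is contained in $B(1/\rho)$. The gauge $N(x)=\max_{w\in K^\circ}w\cdot x$ is $(1/\rho)$-Lipschitz, and $K=\{N\le1\}$. Wherever $N$ is differentiable, $\nabla N(x)$ is the maximizing $w$, so $\nabla N(x)\in K^\circ$ and $\nabla N(x)\cdot x=N(x)$.

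\section{Robust Kruskal-Katona for convex sets}

We now state the main result in full. Theorem~\ref{thm:simple} is a special case of it with $\beta=0.1$.

\begin{theorem}[Robust Kruskal-Katona for convex sets]\label{thm:main}
For every $\beta\in(0,1/2]$ there are $c_\beta,\delta_0>0$, depending only on $\beta$, such that the following holds. Let $K\subseteq\R^n$ be closed and convex, and let $r>0$ satisfy $\beta\le\alpha_K(r)\le1-\beta$. Suppose that $(\sqrt n/r)K$ contains $B(\rho)$ and is $\delta$-regular, where $\rho\ge0$ and $1/n\le\delta\le1$. Then for all $\kappa\in(0,1)$,
\[
\alpha_K((1-\kappa)r)-\alpha_K(r)\ \ge\ c_\beta\cdot\min\{1,\rho\}\cdot\min\{1,\kappa\log(2/\delta)\}.
\]
The factor $\min\{1,\rho\}$ can be omitted if $\delta\le\delta_0$ or if $K$ is symmetric.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We rescale so that $r=\sqrt n$. Since $\alpha_K$ is non-increasing, we may assume that $\kappa\le1/2$. Write
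\[
\Delta:=\alpha_K((1-\kappa)\sqrt n)-\alpha_K(\sqrt n),\qquad J:=\Delta/\kappa,\qquad\tilde x:=\sqrt n\,x/|x| .
\]
The set $A:=\{x:0<|x|\le\sqrt n,\ \tilde x\in K\}$ is contained in $K$, and $\gamma(A)\ge\beta/2$ by \eqref{eq:chi}. In particular $\gamma(K)\ge\beta/2$.

The first lemma records what regularity gives. For symmetric sets, a bound of the same order as in part (ii) appears in \cite{DNS22}.

\begin{lemma}\label{lem:stein}
There is an absolute constant $c_0>0$ such that every closed convex $\delta$-regular set $K$ with $0<\delta\le c_0\gamma(K)$ has the following properties.
\begin{enumerate}
\item[(i)] For every unit vector $u$ and polynomial $p$, $\ |\E[K\,\partial_u^*p]|\le\sqrt{3\delta}\,(\|p\|_2+\|\nabla p\|_2)$.
\item[(ii)] $K$ contains the ball $B\big(\sqrt{\log(\gamma(K)/\delta)}\big)$, whose radius is at least $1$.
\end{enumerate}
\end{lemma}

We prove it in Section~\ref{sec:stein}. If $\delta\le\delta_0$ and $\delta_0$ is small enough, part (ii) lets us take $\rho=1$. If $K$ is symmetric with inradius $\rho$, then $K$ lies in a slab of width $2\rho$, so $\rho\ge\gamma(K)\ge\beta/2$. The last sentence of the theorem therefore follows from the rest. We may also assume that $\rho>0$, as otherwise there is nothing to prove.

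Let $\psi_\kappa:\R\to[0,1]$ be the continuous function that equals $1$ on $(-\infty,1]$, equals $0$ on $[1/(1-\kappa),\infty)$, and is linear in between. With $N$ the gauge of $K$, define
\[
F(x):=\psi_\kappa(N(\tilde x)),\qquad Z:=\{x:1<N(\tilde x)<1/(1-\kappa)\},\qquad Q:=K\cap B(\sqrt n).
\]
Note that $\Pr[F=1]\ge\beta$, $\ \Pr[F=0]\ge\beta-\Delta$, $\ \gamma(Z)\le\Delta$, and $\gamma(Q)\ge\gamma(A)\ge\beta/2$.

\begin{claim}\label{clm:grad}
We have $F\in W^{1,1}(\gamma)$, and almost everywhere
\begin{equation}\label{eq:grad}
|\nabla F(x)|\le\frac{Z(x)}\kappa\cdot\frac{\sqrt n}{|x|}\cdot|\nabla N(x)| .
\end{equation}
Moreover, $\E|\nabla F|\le2J/\rho$ and $\E\,h_Q(-\nabla F)\le6J$.
\end{claim}

\begin{proof}
The function $F$ is bounded and locally Lipschitz away from the origin. Off $Z$ it takes only the values $0$ and $1$, so its gradient vanishes almost everywhere there. On $Z$, writing $w=\nabla N(x)$, we have
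\[
-\nabla F(x)=\frac{1-\kappa}\kappa\cdot\frac{\sqrt n}{|x|}\cdot\Big(w-N(\tilde x)\frac{\tilde x}n\Big).
\]
The vector in parentheses is the projection of $w$ onto $x^\perp$, which gives \eqref{eq:grad}. The value of $h_Q$ at this vector is at most $h_K(w)+\sqrt n\cdot N(\tilde x)/\sqrt n\le3$. Finally, $Z(\bx)$ is independent of $|\bx|$ and $\E[\sqrt n/|\bx|]\le2$, which gives both expectation bounds.
\end{proof}

\paragraph{The case $\delta>\delta_0$.} Here $\log(2/\delta)$ is bounded in terms of $\beta$, and a Cheeger inequality is enough. If $\Delta\ge\beta/2$ we are done. Otherwise $F$ takes each of the values $0$ and $1$ with probability at least $\beta/2$, so $\E|F-\E F|\ge\beta/2$. Corollary~\ref{cor:cheeger} for the set $\R^n$, together with Claim~\ref{clm:grad}, gives $\Delta\ge\beta\kappa\rho/6$.

\paragraph{The case $\delta\le\delta_0$.} Now $B(1)\subseteq K$, and $n\ge1/\delta_0$ is large. We need two more lemmas, which we prove in Sections~\ref{sec:decor} and~\ref{sec:contain}. The first is the heart of the argument. We state it for a general function $G$, because it is used again in Section~\ref{sec:kkl}.

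\begin{lemma}[Decorrelation]\label{lem:decor}
There is an absolute constant $C_1\ge1$ such that the following holds. Let $B(1)\subseteq Q\subseteq K$ be closed convex sets with $\gamma(Q)\ge\mu>0$, and let $\eta\in(0,1/2]$. Suppose that $K$ is $\delta$-regular, where $L:=\log(1/\delta)\ge C_1\eta^{-2}\log(2/\mu)$. If $G\in W^{1,1}(\gamma)$ takes values in $[0,1]$ and $\E\,h_Q(-\nabla G)\le H$, then
\[
|\Cov(G,K)|\le C_1\bigg(\eta\sqrt{\Var[G]\Var[K]}+\sqrt{\frac{H\,\Var[K]}{\eta L}}+\delta^{1/4}\sqrt H\bigg).
\]
\end{lemma}

The second lemma says that $F$ is close to $1$ on nearly all of $K$, however small $\kappa$ may be.

\begin{lemma}[Containment]\label{lem:contain}
Let $K,F,J$ be as above, with $B(1)\subseteq K$ and $n$ sufficiently large in terms of $\beta$. Then $\E[K(1-F)]\le C_\beta(1+J)\,n^{-1/9}$, where $C_\beta$ depends only on $\beta$.
\end{lemma}

Let $L=\log(1/\delta)\le\log n$. By monotonicity of $\alpha_K$ it suffices to treat $\kappa\le1/L$, and for such $\kappa$ we must show that $J=\Omega_\beta(L)$. Suppose instead that $J\le\epsilon L$, where $\epsilon\le\beta/2$ is a small constant chosen below.

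Then $\Delta\le\epsilon\le\beta/2$, so $1-\E F\ge\beta/2$. By Lemma~\ref{lem:contain},
\begin{equation}\label{eq:covlower}
\Cov(F,K)=\gamma(K)(1-\E F)-\E[K(1-F)]\ge\frac{\beta^2}4-C_\beta(1+\log n)n^{-1/9}\ge\frac{\beta^2}8
\end{equation}
once $\delta_0$ is small enough. On the other hand, apply Lemma~\ref{lem:decor} with $G=F$, $\ H=6\epsilon L$, $\ \mu=\beta/2$ and $\eta=\beta^2/(32C_1)$. Its hypothesis on $L$ holds when $\delta_0$ is small enough, and it gives
\[
\Cov(F,K)\le\frac{\beta^2}{32}+C_1\sqrt{6\epsilon/\eta}+C_1\delta^{1/4}\sqrt{6L}.
\]
If $\epsilon$ and $\delta_0$ are small in terms of $\beta$, each of the last two terms is at most $\beta^2/32$. This contradicts \eqref{eq:covlower}. Theorem~\ref{thm:main} is thus reduced to the three lemmas.

\subsubsection{Proof of Lemma~\ref{lem:stein}}\label{sec:stein}

Let $\mu=\gamma(K)$, let $T$ be the map from Theorem~\ref{thm:caf}, and put $\by=T(\bx)$. Fix a unit vector $u$, and write $\bx_u=u\cdot\bx$ and $\by_u=u\cdot\by$. Regularity and $\delta\le\mu$ give
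\[
\theta:=1-\E[\by_u^2]+2(\E\by_u)^2\le\delta/\mu+2\delta^2/\mu^2\le3\delta/\mu .
\]
Let $a:=\E[u^\top DT\,u]$. Gaussian integration by parts shows that $a=\E[\bx_u\by_u]$. The Gaussian Poincar\'e inequality and $DT^2\preceq DT$ give $\Var[\by_u]\le\E|DT\,u|^2\le a$. Hence
\begin{align}
\E(\bx_u-\by_u)^2&=1-2a+\E[\by_u^2]\le1-2\Var[\by_u]+\E[\by_u^2]=\theta,\label{eq:couple1}\\
\E|(I-DT)u|^2&\le\E[u^\top(I-DT)u]=1-a\le1-\Var[\by_u]\le\theta.\label{eq:couple2}
\end{align}

For (i), integration by parts gives $\E[\bx_up(\by)]=\E[\nabla p(\by)\cdot DT\,u]$. Therefore
\[
\frac1\mu\E[K\,\partial_u^*p]=\E[\by_up(\by)-\partial_up(\by)]=\E[(\by_u-\bx_u)p(\by)]+\E[\nabla p(\by)\cdot(DT-I)u].
\]
The density of $\by$ with respect to $\gamma$ is at most $1/\mu$. By Cauchy-Schwarz, \eqref{eq:couple1} and \eqref{eq:couple2}, the right side is at most $\sqrt{\theta/\mu}\,(\|p\|_2+\|\nabla p\|_2)$ in absolute value. Multiplying by $\mu$ proves (i).

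For (ii), let $s=\sqrt{\log(\mu/\delta)}$, which is large when $c_0$ is small. If $K$ does not contain $B(s)$, then $h_K(u)\le s$ for some unit vector $u$, and so $\by_u\le s$ always. Then \eqref{eq:couple1} yields
\[
3e^{-s^2}\ge\E(\bx_u-\by_u)^2\ge\Pr[\bx_u\ge s+1]\ge\varphi(s+2),
\]
which is false for large $s$. \qed

\subsubsection{Proof of Lemma~\ref{lem:decor}}\label{sec:decor}

For $C_1$ large, the hypothesis on $L$ implies $\delta\le c_0\gamma(K)$, so Lemma~\ref{lem:stein} applies. Below, $k$ ranges over $1,2,4,8,\dots$, and all constants are absolute and independent of $C_1$. Define
\[
K_k:=\sum_{k\le d<2k}K^{=d},\qquad V_k:=-\nabla P_{1/k}G,\qquad W_k:=-\sum_{k\le d<2k}\frac{e^{d/k}}d\,\nabla K^{=d}.
\]
The coefficients in $W_k$ are chosen so that $\E[V_k\cdot W_k]=\E[G\,K_k]$. Thus
\begin{equation}\label{eq:expand}
\Cov(G,K)=\sum_k\E[V_k\cdot W_k],\qquad\text{and also}\qquad\sum_k\|K_k\|_2^2=\Var[K].
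\end{equation}

\begin{claim}\label{clm:VW}
For every $k$ and every unit vector $u$:
\begin{enumerate}
\item[(a)] $|V_k|\le\sqrt k$ everywhere, $\ \E\,h_Q(V_k)\le H$, and $\|V_k\|_2^2\le\sqrt k\,H$;
\item[(b)] $\|W_k\|_2\le C\|K_k\|_2/\sqrt k$ and $\|u\cdot W_k\|_2\le C\sqrt{\delta/k}$.
\end{enumerate}
In addition, $\sum_k\|V_k\|_2^2/k\le C\,\Var[G]$.
\end{claim}

\begin{proof}
The first bound in (a) is the pointwise gradient bound for $P_t$. The second follows from $V_k=e^{-1/k}P_{1/k}(-\nabla G)$ and Jensen's inequality, as $h_Q$ is nonnegative, convex and homogeneous. The third follows from the first two, because $B(1)\subseteq Q$ gives $|v|\le h_Q(v)$.

For (b), we have $\|W_k\|_2^2=\sum_{k\le d<2k}e^{2d/k}\|K^{=d}\|_2^2/d\le e^4\|K_k\|_2^2/k$. Now let $p=\partial_uK_k$. The polynomial $\partial_u^*p$ lies in the levels $[k,2k)$, so
\[
\|p\|_2^2=\E[K_k\,\partial_u^*p]=\E[K\,\partial_u^*p]\le\sqrt{3\delta}\,(1+\sqrt{2k})\|p\|_2
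\]
by Lemma~\ref{lem:stein}(i). Hence $\|p\|_2\le5\sqrt{k\delta}$. The functions $\partial_uK^{=d}$ are mutually orthogonal, so $\|u\cdot W_k\|_2\le(e^2/k)\|p\|_2$.

Finally, $\sum_k\|V_k\|_2^2/k=\sum_{d\ge1}\|G^{=d}\|_2^2\sum_k(d/k)e^{-2d/k}$. The inner sum is over powers of two, so it is bounded uniformly in $d$.
\end{proof}

Next we show that there are few directions of low height.

\begin{claim}\label{clm:net}
For $R>0$, the set $U_R:=\{u:|u|=1,\ h_Q(u)\le R\}$ contains an $\eta$-net of itself with at most $\exp\big(C_2\eta^{-2}(R^2+\log(1/\mu))\big)$ points, where $C_2$ is an absolute constant.
\end{claim}

\begin{proof}
We may assume that $U_R$ is nonempty. Let $\mathcal N$ be a maximal $\eta$-separated subset of $U_R$, which is an $\eta$-net. The function $\max_{u\in\mathcal N}u\cdot x$ is $1$-Lipschitz and is at most $R$ on $Q$. Parts (i) and (ii) of Fact~\ref{fact:gauss} give $c\eta\sqrt{\log|\mathcal N|}\le R+\sqrt{2\log(1/\mu)}$.
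\end{proof}

We now choose a moment $q_k$ and a height $R_k$ for each $k$:
\[
q_k:=1+e^{L/(8k)}\ge2,\qquad R_k^2:=\frac{\eta^2q_kL}{16C_2}.
\]
Let $\mathcal N_k$ be the net of $U_{R_k}$ from Claim~\ref{clm:net}. If $C_1\ge8C_2$, then $\log|\mathcal N_k|\le q_kL/16+L/8\le q_kL/8$. Put $S_k:=\max_{u\in\mathcal N_k}|u\cdot W_k|$, with $S_k=0$ if the net is empty. Each $u\cdot W_k$ is a polynomial of degree less than $2k$. So Fact~\ref{fact:hyper} and Claim~\ref{clm:VW}(b) give
\begin{equation}\label{eq:S}
\|S_k\|_2\le\|S_k\|_{q_k}\le|\mathcal N_k|^{1/q_k}(q_k-1)^k\cdot C\sqrt{\delta/k}\le e^{L/8}e^{L/8}\cdot C\sqrt{\delta/k}=\frac{C\delta^{1/4}}{\sqrt k}.
\end{equation}
Also $R_k\ge c\eta\sqrt L\,e^{L/(16k)}$. Since $k$ runs over powers of two, this gives
\begin{equation}\label{eq:R}
\sum_k\frac1{\sqrt k\,R_k}\le\frac C{\eta L}\sum_k\sqrt{L/k}\;e^{-L/(16k)}\le\frac C{\eta L}.
\end{equation}

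Let $D_k:=\{x:h_Q(V_k(x))>R_k|V_k(x)|\}$ be the set on which $V_k$ points in a high direction. Outside $D_k$, either $V_k=0$ or $V_k/|V_k|$ is within $\eta$ of a point of $\mathcal N_k$. So at every point,
\[
|V_k\cdot W_k|\le|V_k|\,S_k+\eta|V_k||W_k|+D_k|V_k||W_k| .
\]
We take expectations and sum each of the three terms over $k$. For the first term, Claim~\ref{clm:VW}(a) and \eqref{eq:S} give
\[
\sum_k\|V_k\|_2\|S_k\|_2\le C\delta^{1/4}\sqrt H\sum_kk^{-1/4}\le C\delta^{1/4}\sqrt H .
\]
For the second, Claim~\ref{clm:VW} and Cauchy-Schwarz give
\[
\eta\sum_k\|V_k\|_2\|W_k\|_2\le C\eta\sum_k\frac{\|V_k\|_2}{\sqrt k}\|K_k\|_2\le C\eta\sqrt{\Var[G]\Var[K]} .
\]
For the third, on $D_k$ we have $|V_k|^2\le\sqrt k\,h_Q(V_k)/R_k$, so $\|D_kV_k\|_2^2\le\sqrt k\,H/R_k$. By Cauchy-Schwarz and \eqref{eq:R},
\[
\sum_k\|D_kV_k\|_2\|W_k\|_2\le C\sum_k\Big(\frac H{\sqrt k\,R_k}\Big)^{1/2}\|K_k\|_2\le C\sqrt{\frac{H\,\Var[K]}{\eta L}} .
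\]
Adding these three bounds in \eqref{eq:expand} proves the lemma. \qed

\subsubsection{Proof of Lemma~\ref{lem:contain}}\label{sec:contain}

Set $\tau:=n^{-1/3}$ and $R:=n^{1/9}$. We keep only the constraints of $K$ whose height is at most $R$, and we tighten them slightly:
\[
\Lambda:=\{w\in K^\circ:|w|\ge1/R\},\qquad K':=\{x:w\cdot x\le1-\tau\text{ for all }w\in\Lambda\}.
\]
The set $K'$ is closed and convex. We show that it contains nearly all of $K$ and that $F$ hardly varies on it. The first claim is a form of Nazarov's surface area bound \cite{Naz03}.

\begin{claim}\label{clm:naz}
$\gamma(K\setminus K')\le C_\beta\,n^{-1/9}$.
\end{claim}

\begin{proof}
If $\Lambda$ is empty, then $K'=\R^n$. Otherwise let $N'(x):=\max_{w\in\Lambda}w\cdot x\le N(x)$. This function is convex, Lipschitz and homogeneous, and $|\nabla N'|\ge1/R$ almost everywhere. Let $\zeta$ be the continuous function that is $0$ below $1-\tau$, is $1$ above $1$, and is linear in between. The distributional Laplacian of $N'$ is nonnegative. Testing it against the nonnegative function $\zeta(N'(x))e^{-|x|^2/2}$ gives
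\[
\E[\zeta'(N')|\nabla N'|^2]\le\E[\zeta(N')\,\bx\cdot\nabla N']=\E[\zeta(N')N']\le\E N .
\]
Hence $\Pr[1-\tau<N'<1]\le\tau R^2\,\E N=n^{-1/9}\,\E N$. By homogeneity, $\Pr[N'=1]=0$. By Fact~\ref{fact:gauss}(i), $\E N\le1+\sqrt{2\log(2/\beta)}$. The claim follows because $K\setminus K'\subseteq\{1-\tau<N'\le1\}$.
\end{proof}

\begin{claim}\label{clm:flat}
$\E[K'\cdot|\nabla F|]\le5Jn^{-1/9}$.
\end{claim}

\begin{proof}
Let $x\in K'\cap Z$ be a point of differentiability of $N$ with $|x|\ge(1-\tau)\sqrt n$. Every $w\in\Lambda$ satisfies $w\cdot\tilde x\le1$, whereas $\nabla N(x)\cdot\tilde x=N(\tilde x)>1$. So $\nabla N(x)\notin\Lambda$, which means that $|\nabla N(x)|<1/R$. At the remaining points we use $|\nabla N|\le1$. By Chebyshev's inequality, $\Pr[|\bx|<(1-\tau)\sqrt n]\le2/(\tau^2n)=2n^{-1/3}$. Now \eqref{eq:grad}, the independence of $Z(\bx)$ and $|\bx|$, and Cauchy-Schwarz give
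\[
\E[K'\cdot|\nabla F|]\le J\cdot\E\Big[\frac{\sqrt n}{|\bx|}\Big(\frac1R+\one\big[|\bx|<(1-\tau)\sqrt n\big]\Big)\Big]\le J\big(2n^{-1/9}+\sqrt6\,n^{-1/6}\big).\qedhere
\]
\end{proof}

Let $m=\E[F\mid\bx\in K']$. Corollary~\ref{cor:cheeger} and Claim~\ref{clm:flat} give $\E[K'\cdot|F-m|]\le7Jn^{-1/9}$. Recall that $F=1$ on the set $A\subseteq K$, and that $\gamma(A)\ge\beta/2$. By Claim~\ref{clm:naz} we have $\gamma(A\cap K')\ge\beta/4$ for large $n$, and therefore $1-m\le28Jn^{-1/9}/\beta$. Finally,
\[
\E[K(1-F)]\le\gamma(K\setminus K')+\gamma(K')(1-m)\le C_\beta(1+J)n^{-1/9}.
\]
This proves Lemma~\ref{lem:contain}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:threshold}}

Let $\bar K$ be any dilate of $K$. The vector $b_{\bar K}$ is fixed by the group, and the eigenspaces of $M_{\bar K}$ are invariant under it. By irreducibility, $b_{\bar K}=0$ and $M_{\bar K}$ is a multiple of the identity. Since $|\tr M_{\bar K}|\le\E\big|n-|\bx|^2\big|\le\sqrt{2n}$, the set $\bar K$ is $\sqrt{2/n}$-regular. So Theorem~\ref{thm:main} applies at every radius in $[r,r']$. It shows that shrinking such a radius by the factor $1-1/\log n$ raises the density by $\Omega_\beta(1)$. Only $O_\beta(1)$ such steps can fit between $r'$ and $r$. \qed

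\section{First application: optimal weak learning of convex sets}

In this section we prove Theorem~\ref{thm:learn}. The plan follows \cite{OW09}, with the ball in place of majority as in \cite{DS19}, and with halfspaces in place of dictators. The boundary of a convex set has measure zero, so we may assume that $K$ is closed. We take $n$ to be large and fix $\delta:=n^{-1/4}$.

It is enough to find a set $h$ that has large covariance with $K$. Indeed,
\[
4\,\Cov(K,h)\le\E[(2K-1)(2h-1)]+|\E[2K-1]|,
\]
so either $h$ or a constant hypothesis has advantage at least $\Cov(K,h)$. The next two lemmas supply $h$ in the irregular case and in the regular case.

\begin{lemma}\label{lem:halfspace}
Suppose that a unit vector $u$ satisfies $|u\cdot b_K|\ge\delta/2$ or $|u^\top M_Ku|\ge\delta/2$. Then some halfspace $h$ with normal $\pm u$ has $\Cov(K,h)=\Omega(\delta/\log n)$.
\end{lemma}

\begin{proof}
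Let $\chi(s):=\Cov(K,\one[u\cdot\bx>s])$, and note that $|\chi(s)|\le e^{-s^2/2}$. By Fubini's theorem,
\[
u\cdot b_K=\int_\R\chi(s)\,ds\qquad\text{and}\qquad-u^\top M_Ku=\int_\R2s\,\chi(s)\,ds .
\]
The range $|s|>2\sqrt{\log n}$ contributes $O(n^{-2})$ to each integral. Hence $|\chi(s)|=\Omega(\delta/\log n)$ for some $s$. Take $h=\{x:u\cdot x>s\}$ or its complement.
\end{proof}

\begin{lemma}\label{lem:ball}
If $K$ is convex and $\delta$-regular and $0.4\le\gamma(K)\le0.6$, then $\Cov(K,B(\sqrt n))=\Omega(\log n/\sqrt n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stein}(ii) we have $0\in K$, so $\alpha_K$ is non-increasing. Let $\br,\br'$ be independent copies of $|\bx|$. The covariance in question equals each of
\begin{gather*}
\E\big[(\alpha_K(\br)-\gamma(K))\one[\br\le\sqrt n]\big],\qquad\E\big[(\gamma(K)-\alpha_K(\br))\one[\br>\sqrt n]\big],\\
\E\big[(\alpha_K(\br)-\alpha_K(\br'))\one[\br\le\sqrt n<\br']\big].
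\end{gather*}
By the central limit theorem, the events $\br\le\sqrt n-1$ and $\br>\sqrt n$ each have probability $\Omega(1)$. If $\alpha_K(\sqrt n)>0.9$, the first expression is $\Omega(1)$. If $\alpha_K(\sqrt n)<0.1$, the second is $\Omega(1)$. Otherwise Theorem~\ref{thm:simple}, with $r=\sqrt n$ and $\kappa=1/\sqrt n$, gives
\[
\alpha_K(\sqrt n-1)-\alpha_K(\sqrt n)=\Omega(\log n/\sqrt n).
\]
The integrand in the third expression is nonnegative, and it is at least this large whenever $\br\le\sqrt n-1$ and $\br'>\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
The algorithm has two stages.
\begin{enumerate}
\item Use $n^3$ examples to form the empirical estimates $\hat b$ and $\hat M$ of $b_K$ and $M_K$. Let $u_1=\hat b/|\hat b|$, chosen arbitrarily if $\hat b=0$. Compute a unit vector $u_2$ with $|u_2^\top\hat Mu_2|\ge\|\hat M\|_{\op}-\delta/8$.
\item Let $\mathcal H$ consist of the two constants, the ball $B(\sqrt n)$, and all halfspaces with normal $\pm u_1$ or $\pm u_2$. Draw $n^2$ new examples, and output a member of $\mathcal H$ with the fewest errors on them.
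\end{enumerate}
The second stage takes polynomial time, since it suffices to sort the examples along $u_1$ and $u_2$.

We have $\E|\hat b-b_K|^2+\E\|\hat M-M_K\|_F^2=O(n^2/n^3)$. So with probability at least $0.99$, both estimates have error at most $\delta/8$. Assume that this happens. We claim that $\mathcal H$ contains a hypothesis with advantage $\Omega(\log n/\sqrt n)$.

If $\gamma(K)\notin[0.4,0.6]$, a constant works. If $K$ is not $\delta$-regular, then $|u_1\cdot b_K|\ge\delta/2$ or $|u_2^\top M_Ku_2|\ge\delta/2$, and Lemma~\ref{lem:halfspace} gives advantage $\Omega(n^{-1/4}/\log n)$. In the remaining case Lemma~\ref{lem:ball} applies.

Finally, $\mathcal H$ has VC dimension $O(1)$. With probability at least $0.99$, the empirical error rates in the second stage are therefore all within $O(1/n)$ of the true ones. Hence the output has advantage $\Omega(\log n/\sqrt n)$.
\end{proof}

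\section{Total influence and low-degree Hermite weight}\label{sec:kkl}

We again assume that $K$ is closed, which changes none of the quantities involved.

\subsection{Proof of Theorem~\ref{thm:kkl}}

Let $\mu=\gamma(K)$, $\ v=\Var[K]=\mu(1-\mu)$ and $L=\log(1/\delta)$. We may assume that $v>0$. Take the exponent $C$ in the theorem to be large, and in particular at least $4C_1^3$. By Lemma~\ref{lem:stein}(ii), $K$ contains $B(\rho)$ with $\rho=\sqrt{L/2}\ge1$. Differentiating $\gamma(\lambda K)=(2\pi)^{-n/2}\int_K\lambda^ne^{-\lambda^2|x|^2/2}\,dx$ gives the Margulis-Russo formula of \cite{DNS22}:
\[
H:=\frac d{d\lambda}\gamma(\lambda K)\Big|_{\lambda=1}=\tr M_K=\sqrt2\,\mathbf I[K].
\]
We must show that $H=\Omega(vL)$.

\medskip\noindent\textbf{Case I: $v\le\delta^{1/4}$.} Here the isoperimetric argument of \cite{DNS22} suffices. By convexity, $K+B(s\rho)\subseteq(1+s)K$ for $s>0$. Fact~\ref{fact:gauss}(iii) and the standard estimate $\varphi(\Phi^{-1}(\mu))=\Omega(v\sqrt{\log(1/v)})$ then give
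\[
H\ge\rho\,\varphi(\Phi^{-1}(\mu))=\Omega\big(\sqrt L\cdot v\sqrt{\log(1/v)}\big)=\Omega(vL).
\]

\medskip\noindent\textbf{Case II: $v>\delta^{1/4}$.} Let $G_\kappa(x):=\psi_\kappa(N(x))$. Since $\nabla N\in K^\circ$ almost everywhere,
\[
\E\,h_K(-\nabla G_\kappa)\le\frac{\gamma(K/(1-\kappa))-\gamma(K)}\kappa .
\]
As $\kappa\to0$, the right side tends to $H$ and $G_\kappa\to K$ pointwise. Apply Lemma~\ref{lem:decor} to $G_\kappa$ with $Q=K$ and $\eta=1/(2C_1)$, and pass to the limit. This gives
\[
v\le\frac v2+O\Big(\sqrt{vH/L}+\delta^{1/4}\sqrt H\Big).
\]
In this case $\delta^{1/2}\le v\delta^{1/4}\le4v/L$, so $\delta^{1/4}\sqrt H\le2\sqrt{vH/L}$. Hence $v=O(\sqrt{vH/L})$, that is, $H=\Omega(vL)$. \qed

\subsection{Proof of Theorem~\ref{thm:weight}}

Let $n$ be large. The first three Hermite levels of $f=2K-1$ have total weight
\[
\W^{\le2}[f]=(2\gamma(K)-1)^2+4|b_K|^2+2\|M_K\|_F^2 .
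\]
If $\gamma(K)\notin[0.4,0.6]$, this is $\Omega(1)$. If $K$ is not $n^{-1/4}$-regular, it is $\Omega(n^{-1/2})$. Otherwise Theorem~\ref{thm:kkl} gives $\tr M_K=\Omega(\log n)$, and then $\|M_K\|_F^2\ge(\tr M_K)^2/n=\Omega(\log^2n/n)$. The noise stability bound follows from $\mathsf{Stab}_t(f)=\sum_de^{-dt}\|f^{=d}\|_2^2\ge e^{-2t}\,\W^{\le2}[f]$. \qed

\section{Theorem~\ref{thm:main} is tight}\label{sec:tight}

As in \cite{DS19,DNS22}, the extremal examples are cubes. Varying $m$ in the next fact shows that the factor $\log(1/\delta)$ is optimal for every $\delta$ between $C\log n/n$ and a small constant. The same examples show that Theorem~\ref{thm:kkl} is tight, and the case $m=n$ shows this for Corollary~\ref{cor:threshold}.

\begin{fact}
Let $m\le n$ be at least a sufficiently large constant. Let $K=\{x\in\R^n:\max_{i\le m}|x_i|\le a\}$, with $a$ chosen so that $\gamma(K)=1/2$. Then $K$ is $O(\log m/m)$-regular, $\mathbf I[K]=\Theta(\log m)$, and $0.4\le\alpha_K(\sqrt n)\le0.6$. Moreover, for all $0<\kappa\le1/2$,
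\[
\alpha_K((1-\kappa)\sqrt n)-\alpha_K(\sqrt n)=O(\kappa\log m).
\]
\end{fact}

\begin{proof}
We have $\Pr[|\bx_1|>a]=1-2^{-1/m}=\Theta(1/m)$. By the usual Gaussian tail estimates, $a=\Theta(\sqrt{\log m})$ and $\varphi(a)=\Theta(a/m)$. By symmetry, $b_K=0$ and $M_K$ is diagonal. Its first $m$ diagonal entries equal $2a\varphi(a)\,2^{-(m-1)/m}=\Theta(\log m/m)$, and the others are zero. This proves the first two assertions.

Since $a^2=O(\log n)$, replacing $a$ by $(1\pm n^{-1/3})a$ changes $\Pr[|\bx_1|>a]$ by a factor $1+o(1)$. It therefore changes $\gamma(K)$ by $o(1)$. Also, $|\bx|/\sqrt n$ is within $n^{-1/3}$ of $1$ with probability $1-o(1)$. Hence $\alpha_K(\sqrt n)=1/2+o(1)$.

Finally, a coordinate of a uniform point on the sphere of radius $\sqrt n$ has density $O(1)\cdot(1-s^2/n)^{(n-3)/2}=O(\varphi(s))$ on $|s|\le\sqrt n$. The increment is at most the probability that one of the first $m$ coordinates has absolute value in $(a,a/(1-\kappa)]$. By a union bound, this is $O(m\cdot\varphi(a)\cdot\kappa a)=O(\kappa\log m)$.
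\end{proof}

\end{document}
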